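\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\con}{\operatorname{Cont}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\w}[1]{\mathbf{#1}}
\newcommand{\rev}[1]{\overline{\mathbf{#1}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}{Question}
\newtheorem{claim}{Claim}

\begin{document}

\title{Every variety between the Lee monoids $L_3^1$ and $L_\ell^1$ is non-finitely based}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Lee semigroup $L_\ell$ is generated by two idempotents $a,b$ with $abab\cdots=0$ (length $\ell$), and the Lee monoid $L_\ell^1$ is $L_\ell$ with an identity adjoined. O.~Sapir found a sufficient condition for the non-finite basis property and deduced that every monoid generating a variety between $\var L_5^1$ and $\var L_\ell^1$ is non-finitely based. We strengthen her condition and prove two more. It follows that one may replace $L_5^1$ by $L_3^1$, or replace $L_5^1$ by the semigroup $L_5$, or replace $L_\ell^1$ by the monoid $L_\infty^1$ freely generated by two idempotents.

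We also show that these bounds are optimal. For $2\le k\le\ell\le\infty$, all varieties between $\var L_k^1$ and $\var L_\ell^1$ are non-finitely based if and only if $k\ge5$ or $3\le k\le\ell<\infty$. All varieties between $\var L_k$ and $\var L_\ell^1$ are non-finitely based if and only if $5\le k\le\ell<\infty$.
\end{abstract}

\section{Introduction}

A semigroup or a variety is {\em finitely based} (FB) when all its identities follow from finitely many of them, and {\em non-finitely based} (NFB) when they do not. Monoids are treated as semigroups, and $\var S$ is the semigroup variety generated by $S$. {\em Words} are elements of the free monoid $\mathfrak A^*$ over a countably infinite set $\mathfrak A$ of {\em variables}.

Finite NFB semigroups have been known since the work of P.~Perkins \cite{P}. Some of the smallest examples belong to the family of {\em Lee semigroups}
\[
L_\ell=\langle a,b\mid a^2=a,\ b^2=b,\ \underbrace{abab\cdots}_{\text{length }\ell}=0\rangle,\qquad \ell\ge2.
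\]
Adjoining an identity element gives the {\em Lee monoid} $L_\ell^1$. Omitting the last relation gives the infinite semigroup $L_\infty$ and the monoid $L_\infty^1$. If $k\le\ell\le\infty$, then $L_k$ is a quotient of $L_\ell$ and $L_k^1$ is a quotient of $L_\ell^1$.

W.~Zhang and Y.~Luo \cite{ZL} discovered that $L_3$ is NFB, and E.~Lee extended this to all $L_\ell$ with $3\le\ell<\infty$ (see \cite{Lee} and the account in \cite{MS}). Among the monoids, $L_2^1$ is FB by a result of C.~Edmunds \cite{E}, and the others are NFB. This is due to Zhang for $\ell=3$ (see \cite[Section~1]{S}), to I.~Mikhailova and O.~Sapir \cite{MS} for $\ell=4$, and to O.~Sapir \cite{S} for $5\le\ell<\infty$. L.~Shneerson and M.~Volkov \cite{SV} proved that $L_\infty^1$ is NFB while $L_\infty$ is FB.

The work closest to ours is \cite{S}. Write $\rev u$ for the word $\w u$ read backwards, and put
\[
\w P_n=x_1x_2\cdots x_n,\qquad
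\w J_{n,m}=\prod_{r=1}^{n}\bigl(x_r^m\,x_{r+n}^m\cdots x_{r+n^2-n}^m\bigr).
\]
Theorem~2.1 of \cite{S} says that a monoid $M$ with $L_5^1\in\var M$ is NFB provided that for each $n>3$ there is $m\ge1$ such that $M$ satisfies
\begin{equation}\label{eS}
\w P_{n^2}\,\w J_{n,m}\,\rev P_{n^2}\approx \w P_{n^2}\,\rev J_{n,m}\,\rev P_{n^2}.
\end{equation}
In particular \cite[Corollary~2.5]{S}, a monoid $M$ is NFB if
\[
L_5^1\in\var M\subseteq\var L_\ell^1\quad\text{for some }\ell<\infty.
\]

We prove three sufficient conditions. The first strictly generalizes Sapir's theorem, and the other two use different identities. They show that a semigroup $S$ is NFB in each of the following situations:

\smallskip
$\bullet$ $L_5^1\in\var S\subseteq\var L_\infty^1$;

$\bullet$ $L_3^1\in\var S\subseteq\var L_\ell^1$ for some $\ell<\infty$;

$\bullet$ $L_5\in\var S\subseteq\var L_\ell^1$ for some $\ell<\infty$.
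\smallskip

None of the indices $5$, $3$, $5$ can be lowered. For the second this follows from the result of Edmunds. For the first and the third we construct FB varieties in Sections~\ref{sec:D} and~\ref{sec:E}. The outcome is Corollary~\ref{class}, which decides for every interval from a Lee semigroup or monoid up to a Lee monoid whether it contains an FB variety.

The NFB proofs follow the syntactic scheme of \cite{S0,S}, and the language of islands, heights and types comes from \cite{S}. The argument in \cite{S} needs words in which no subword $x_ix_j$ with $i\ne j$ is repeated. Our words do not have this property. Instead, we show that the words equivalent to a given one fall into two families, and that every pair $x_i,x_{i+1}$ determines the family. An identity in few variables leaves some pair undisturbed, so it cannot lead from one family to the other.

\section{Sufficient conditions under which a semigroup is non-finitely based}

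Let $\con(\w u)$ be the set of variables of $\w u$. A variable that occurs in $\w u$ exactly once is {\em linear} in $\w u$. A {\em subword} consists of consecutive letters, while a {\em subsequence} need not. We write $x^+$ for an unspecified positive power of $x$. The maximal subwords of the form $x^+$ are the {\em islands} of a word, and their number is its {\em height}. Shrinking every island to one letter gives the {\em type} of the word. We say that $S$ satisfies $\w U\approx\w V$ {\em up to type} if $S$ satisfies an identity whose sides have the types of $\w U$ and $\w V$, respectively.

The next description (compare \cite[Lemma~2.2]{S}) will be used constantly, often without reference.

\begin{fact}\label{ids}
Let $2\le\ell\le\infty$. An identity $\w u\approx\w v$ holds in $L_\ell^1$ (resp.\ in $L_\ell$) if and only if for every substitution $\Theta:\mathfrak A\to\{a,b\}^*$ (resp.\ $\Theta:\mathfrak A\to\{a,b\}^+$) the words $\Theta(\w u)$ and $\Theta(\w v)$ either have the same type or both have height greater than $\ell$.
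\end{fact}

\begin{proof}
Words over $\{a,b\}$ of the same type are equal in $L_\ell^1$, and words of height greater than $\ell$ are zero. This proves sufficiency. Conversely, suppose that one of the two words has height at most $\ell$. After interchanging $a$ and $b$ if necessary, it does not begin with $a$. Then it represents a non-zero element, and a non-zero element is represented by words of one type only.
\end{proof}

In the terminology of \cite{S}, a semigroup (resp.\ monoid) has Property (C$_\ell$) exactly when its variety contains $L_\ell$ (resp.\ $L_\ell^1$); see \cite[Corollary~7.2]{S}. Thus the following theorems apply to monoids with (C$_5$), to monoids with (C$_3$), and to semigroups with (C$_5$). They are proved in Sections~\ref{sec:A}--\ref{sec:C}.

\begin{theorem}\label{A}
Let $S$ be a semigroup with $L_5^1\in\var S$. If for infinitely many $n$ it satisfies, up to type, the identity
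\begin{equation}\label{eA}
y\,\w P_n\,y\,\rev P_n\w P_n\rev P_n\,y\approx y\,\w P_n\rev P_n\w P_n\,y\,\rev P_n\,y,
\end{equation}
then $S$ is NFB.
\end{theorem}

For the second condition, put
\begin{align*}
\w E_{n,m}&=(y_1\cdots y_{n-1}\,z_1\cdots z_{n-1})^m,\\
\w Q_{n,m}&=(x_1y_1x_2y_2\cdots y_{n-1}x_n)\;\w P_n^{\,m}\;(x_1z_1x_2z_2\cdots z_{n-1}x_n).
\end{align*}

\begin{theorem}\label{B}
Let $S$ be a semigroup with $L_3^1\in\var S$. If for infinitely many $n$ there is $m\ge1$ such that $S$ satisfies, up to type, the identity
\begin{equation}\label{eB}
\w E_{n,m}\,\w Q_{n,m}\,\w E_{n,m}\approx\w E_{n,m}\,\rev Q_{n,m}\,\w E_{n,m},
\end{equation}
then $S$ is NFB.
\end{theorem}

\begin{theorem}\label{C}
Let $S$ be a semigroup with $L_5\in\var S$. If for infinitely many $n$ it satisfies, up to type, the identity
\begin{equation}\label{eC}
\w P_n\,y\,\w P_n\rev P_n\approx\w P_n\rev P_n\,y\,\rev P_n,
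\end{equation}
then $S$ is NFB.
\end{theorem}

Theorem~\ref{A} implies Theorem~2.1 of \cite{S} because of the following lemma.

\begin{lemma}\label{implies}
Suppose that for each $n>3$ a monoid $M$ satisfies \eqref{eS} for some $m\ge1$. Then $M$ satisfies \eqref{eA} up to type for each $n\ge2$.
\end{lemma}

\begin{proof}
Put $N=2n+1$ and $x_0=y$, and write $y\rev P_n\w P_n=c_1\cdots c_N$ with $c_r\in\mathfrak A$. For $1\le r\le N$ and $0\le j<N$, let $\Theta(x_{r+jN})$ be $x_j$ if $c_r=x_j$, and the empty word otherwise. Then $\Theta(\w P_{N^2})$ has type $y\w P_n$, and $\Theta(\w J_{N,m})=c_1^m\cdots c_N^m$. Since $\Theta$ commutes with reversal, it turns \eqref{eS} with parameter $N$ into an identity of $M$ whose sides have the required types.
\end{proof}

The generalization is strict. Under the substitution $x_1\mapsto a$, $x_2\mapsto b$, $x_3\mapsto ab$ that erases all other variables, the sides of \eqref{eS} acquire the types $(ab)^{m+4}a$ and $(ab)^{m+3}a$. So $L_\infty^1$ satisfies none of the identities \eqref{eS}, but it satisfies \eqref{eA} by the next lemma. The reversal argument in parts (ii) and (iii) is that of \cite[Lemma~2.4]{S}.

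\begin{lemma}\label{hold}
Let $n\ge2$ and $2\le\ell<\infty$. Then

(i) $L_\infty^1$ satisfies \eqref{eA};

(ii) $L_\ell^1$ satisfies \eqref{eB} with $m=\ell$;

(iii) $L_\ell^1$ satisfies the identity obtained from \eqref{eC} by replacing each variable with its $\ell$th power.
\end{lemma}

\begin{proof}
Fix $\Theta:\mathfrak A\to\{a,b\}^*$.

(i) If $\Theta(\w P_n)$ is empty, the two images coincide. Otherwise the words $\w g=\Theta(\w P_ny\rev P_n)$ and $\w h=\Theta(\w P_n\rev P_n)$ have a common first letter and a common last letter. Then $\w g\w h$ and $\w h\w g$ have the same first letter and the same height, and hence the same type.

(ii) If $\Theta(\w E_{n,\ell})$ or $\Theta(\w P_n)$ contains both $a$ and $b$, then both images have height at least $2\ell$. Otherwise each variable of \eqref{eB} is sent to a possibly empty power of one letter, and the two images are reverses of each other. They begin and end with the same letter or are empty. A word over $\{a,b\}$ with this property has the type of its reverse.

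(iii) If the image of some variable contains both $a$ and $b$, then both images have height at least $2\ell$. Otherwise they are again reverses of each other, and they begin and end with the same letter or are empty.
\end{proof}

The next two theorems, proved in Sections~\ref{sec:D} and~\ref{sec:E}, show that no choice of identities of $L_\infty^1$ in Theorem~\ref{A}, or of $L_\ell^1$ in Theorem~\ref{C}, would allow $5$ to be replaced by $4$.

\begin{theorem}\label{D}
There is a finite FB monoid $M$ such that $L_4^1\in\var M\subseteq\var L_\infty^1$.
\end{theorem}

\begin{theorem}\label{E}
For $k\in\{3,4\}$ there is an FB variety $\mathcal V$ such that $L_k\in\mathcal V\subseteq\var L_k^1$.
\end{theorem}

Together these results give the complete picture.

\begin{cor}\label{class}
Let $2\le k\le\ell\le\infty$.

(i) All varieties $\mathcal V$ with $L_k^1\in\mathcal V\subseteq\var L_\ell^1$ are NFB if and only if $k\ge5$ or $3\le k\le\ell<\infty$. In the remaining cases one of these varieties is generated by a finite FB monoid.

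(ii) All varieties $\mathcal V$ with $L_k\in\mathcal V\subseteq\var L_\ell^1$ are NFB if and only if $5\le k\le\ell<\infty$.
\end{cor}

\begin{proof}
Every variety is generated by a single semigroup. So the NFB statements follow from Theorems~\ref{A}--\ref{C} and Lemma~\ref{hold}. If $k=2$, both intervals contain $\var L_2^1$, which is FB \cite{E}. In (i) this leaves $k\in\{3,4\}$ with $\ell=\infty$, where Theorem~\ref{D} applies. In (ii) it leaves $k\in\{3,4\}$, where Theorem~\ref{E} applies, and $\ell=\infty$, where the interval contains the FB variety $\var L_\infty$ \cite{SV}.
\end{proof}

\section{Identities and substitutions}

We write $S\models\w u\approx\w v$ when the identity holds in $S$. Erasing from $\w u$ all variables other than $x_1,\dots,x_r$ gives the word $\w u(x_1,\dots,x_r)$. For disjoint sets $X,Y\subseteq\mathfrak A$, let $\w u[X,Y]$ be the image of $\w u$ under the substitution that sends $X$ to $a$, sends $Y$ to $b$, and erases the other variables. Put $\w u[X]=\w u[X,\mathfrak A\setminus X]$. The types of these words depend only on the type of $\w u$.

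\begin{fact}\label{count}
Let $t$ occur exactly $r\ge0$ times in $\w u$. If $L_\ell^1\models\w u\approx\w v$ and $2r\le\ell$, or if $L_\ell\models\w u\approx\w v$ and $2r+1\le\ell$, then $t$ occurs exactly $r$ times in $\w v$.
\end{fact}

\begin{proof}
In the first case send $t$ to $ab$ and erase the other variables. In the second send $t$ to $aba$ and the other variables to $a$. The image of $\w u$ has type $(ab)^r$ or $(ab)^ra$, respectively, and Fact~\ref{ids} applies.
\end{proof}

\begin{fact}\label{subseq}
If $L_3^1\models\w u\approx\w v$, then $\w u$ and $\w v$ have the same subsequences of the forms $xy$ and $xyx$ with $x\ne y$.
\end{fact}

\begin{proof}
If $\w u$ lacks such a subsequence, then $\w u(x,y)$ has height at most $3$, so $\w v(x,y)$ has the same type and lacks it too.
\end{proof}

\begin{fact}\label{pigeon}
Suppose that $\w u$ has fewer than $n$ variables and $\Theta(\w u)$ contains $x_1,\dots,x_n$. Then for some $i<j$ and some variable $t$, the first occurrences of $x_i$ and $x_j$ in $\Theta(\w u)$ both lie in the image of the first occurrence of $t$ in $\w u$.
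\end{fact}

\begin{proof}
Each first occurrence in $\Theta(\w u)$ lies in the image of a first occurrence in $\w u$, and $\w u$ has fewer than $n$ of these.
\end{proof}

We use the following form of \cite[Lemma~5.1]{S}.

\begin{lemma}\label{nfb}
Suppose that for infinitely many $n$ there are an identity $\w U\approx\w V$ of a semigroup $S$ and a set of words $\mathcal W$ such that

(i) $\w U\in\mathcal W$ and $\w V\notin\mathcal W$;

(ii) if $\w u\approx\w v$ is an identity of $S$ in fewer than $n-1$ variables, $\Theta:\mathfrak A\to\mathfrak A^+$ and $\Theta(\w u)\in\mathcal W$, then $\Theta(\w v)\in\mathcal W$.

Then $S$ is NFB.
\end{lemma}

\begin{proof}
Assume that $S$ has a basis in at most $r$ variables, and take $n>r+3$ as in the hypothesis. A step in a derivation of $\w U\approx\w V$ replaces $\w p\,\Theta(\w u)\,\w q$ by $\w p\,\Theta(\w v)\,\w q$, where $\w u\approx\w v$ or $\w v\approx\w u$ is in the basis. Representing each non-empty word among $\w p,\w q$ by a new variable, we see that the step is a substitution instance of an identity of $S$ in at most $r+2$ variables. By (ii) the derivation never leaves $\mathcal W$, contrary to (i).
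\end{proof}

\section{Proof of Theorem \ref{A}}\label{sec:A}

Fix $n\ge3$ and an identity $\w U\approx\w V$ of $S$ whose sides have the types of the sides of \eqref{eA}. Let $i<j$, $x=x_i$ and $z=x_j$. We call the pair $(i,j)$
\begin{align*}
&\text{{\em early} in $\w W$ if $\w W(x,y,z)$ has type } y\,xz\,y\,zxzx\,y,\\
&\text{{\em late} in $\w W$ if $\w W(x,y,z)$ has type } y\,xzxz\,y\,zx\,y.
\end{align*}
All pairs are early in $\w U$ and late in $\w V$.

\begin{lemma}\label{twoA}
If $L_5^1\models\w U\approx\w W$, then either all pairs are early in $\w W$ or all pairs are late in $\w W$.
\end{lemma}

\begin{proof}
The word $\w U[\{y\}]$ has type $ababa$. Hence $\w W=y^+\w A\,y^+\w B\,y^+$, where $\w A$ and $\w B$ do not contain $y$. Let $i<j$, $x=x_i$ and $z=x_j$. The word $(\w A\w B)(x,z)$ has type $xzxzx$, because $\w U(x,z)$ does. Further, $\w U[\{x,y\},\{z\}]$ has height $7$, so $\w W[\{x,y\},\{z\}]$ has height greater than $5$. This forces the boundary between $\w A(x,z)$ and $\w B(x,z)$ to split one of the two islands of $z$. Thus $(i,j)$ is early or late.

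Suppose that $(i,j)$ is late and $(i',j')$ is early, where $i=i'$ or $j=j'$. Put $X=\{x_i,x_{i'}\}$ and $Y=\{x_j,x_{j'}\}$. All indices in $X$ are smaller than all indices in $Y$, so $\w U[X,Y]$ has type $ababa$. But $\w A[X,Y]$ has the subsequence $abab$ and $\w B[X,Y]$ has the subsequence $baba$. So $\w W[X,Y]$ has height at least $7$, a contradiction. Therefore $(i,j)$, $(i,n)$ and $(1,n)$ are always of the same kind.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Let $\mathcal W$ consist of the words $\w W$ such that $L_5^1\models\w U\approx\w W$ and all pairs are early in $\w W$. Take $\w u\approx\w v$ and $\Theta$ as in Lemma~\ref{nfb}(ii), and choose $i<j$ and $t$ by Fact~\ref{pigeon}. By Lemma~\ref{twoA}, it suffices to refute the assumption that $(i,j)$ is late in $\Theta(\w v)$.

Put $x=x_i$ and $z=x_j$. Let $\Phi$ be $\Theta$ followed by erasing all variables except $x,y,z$. Then
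\[
\Phi(\w u)=y^+x^+z^+y^+z^+x^+z^+x^+y^+,\qquad
\Phi(\w v)=y^+x^+z^+x^+z^+y^+z^+x^+y^+.
\]
By the choice of $t$, we have $\Phi(t)=y^px^qz\,\w g$, where $p\ge0$ and $x^q$ is the whole first island of $x$ in $\Phi(\w u)$. The subword $xz$ occurs only twice in $\Phi(\w u)$. So $t$ occurs once or twice in $\w u$, and equally often in $\w v$ by Fact~\ref{count}.

{\bf Case 1}: $t$ occurs once.

Modify $\Phi$ by removing $x^q$ from $\Phi(t)$ and then erasing $z$ from all images. The new image of $\w u$ has type $yxy$. The removed letters $x$ are consecutive and are followed by $z$, so in $\Phi(\w v)$ they belong to just one of the first two islands of $x$. Hence the new image of $\w v$ has type $yxyxy$. This contradicts Fact~\ref{ids} for $L_5^1$.

{\bf Case 2}: $t$ occurs twice.

Each of the two copies of $\Phi(t)$ in $\Phi(\w u)$ contains exactly one occurrence of $xz$. One of these occurrences lies in the subword $yx^+z^+y$ and the other in the subword $zx^+z^+x$. Therefore $\Phi(t)=x^+z^+$, and the middle island of $y$ lies between the two copies. So $\w u$ has a subsequence $tst$ with $y\in\con(\Phi(s))$. By Fact~\ref{subseq}, so does $\w v$. But $\Phi(\w v)$ has no $y$ between its two subwords $xz$, a contradiction.

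Thus $S$ is NFB by Lemma~\ref{nfb}.
\end{proof}

\section{Proof of Theorem \ref{B}}\label{sec:B}

Fix $n\ge3$. Call a word {\em admissible} if it has the following properties:

\smallskip
(A1) $x_ix_j$ is a subsequence whenever $1\le i\ne j\le n$;

(A2) for $1\le i<n$ and $1\le j\le n$, the word $x_jy_ix_j$ is a subsequence if and only if $j\le i$, and $x_jz_ix_j$ is a subsequence if and only if $j>i$.
\smallskip

By Fact~\ref{subseq}, identities of $L_3^1$ preserve admissibility.

\begin{lemma}\label{twoB}
Let $\w W$ be admissible.

(i) If the first $x_i$ precedes the first $x_j$ in $\w W$, then between them there is a variable $c\ne x_j$ such that $x_jcx_j$ is not a subsequence of $\w W$.

(ii) The first occurrences of $x_1,\dots,x_n$ come in $\w W$ in either increasing or decreasing order of indices.
\end{lemma}

\begin{proof}
Let $I_j$ be the interval of positions from the first to the last occurrence of $x_j$. By (A1), any two of these intervals meet. For $i<j$, (A2) says that $y_i$ occurs in $I_i$ but not in $I_j$, while $z_i$ occurs in $I_j$ but not in $I_i$. So no interval contains another, and the left ends come in the same order as the right ends.

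(i) The set $I_i\setminus I_j$ runs from the first $x_i$ up to the first $x_j$. By the above it contains one of the variables $y_r,z_r$ that does not occur in $I_j$.

(ii) Among any three of the intervals, the middle one is covered by the other two. Let $i<j<r$. The variable $y_i$ occurs in $I_i$ but not in $I_j\cup I_r$, and $z_j$ occurs in $I_r$ but not in $I_i\cup I_j$. So the middle interval is $I_j$. As this holds for all triples, the order is monotone.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Let $\w U\approx\w V$ be an identity of $S$ whose sides have the types of the sides of \eqref{eB}. Let $\mathcal W$ be the set of admissible words for which the order in Lemma~\ref{twoB}(ii) is increasing. Then $\w U\in\mathcal W$ and $\w V\notin\mathcal W$.

Take $\w u\approx\w v$ and $\Theta$ as in Lemma~\ref{nfb}(ii), and choose $i<j$ and $t$ by Fact~\ref{pigeon}. By Lemma~\ref{twoB}(i), $\Theta(t)$ has a subsequence $cx_j$ such that $x_jcx_j$ is not a subsequence of $\Theta(\w u)$. Hence $t$ is linear in $\w u$. By Facts~\ref{count} and~\ref{subseq}, $t$ is linear in $\w v$, and
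\[
\w u=\w p\,t\,\w q,\qquad \w v=\w p'\,t\,\w q',\qquad\con(\w p)=\con(\w p').
\]
Neither $x_i$ nor $x_j$ occurs in $\Theta(\w p)$, so neither occurs in $\Theta(\w p')$. Thus their first occurrences in $\Theta(\w v)$ lie in $\Theta(t)$, where $x_i$ comes first. Since $\Theta(\w v)$ is admissible, it belongs to $\mathcal W$ by Lemma~\ref{twoB}(ii). So $S$ is NFB by Lemma~\ref{nfb}.
\end{proof}

\section{Proof of Theorem \ref{C}}\label{sec:C}

In this section variables may not be erased. Fix $n\ge3$ and an identity $\w U\approx\w V$ of $S$ whose sides have the types of the sides of \eqref{eC}.

\begin{lemma}\label{twoC}
If $L_5\models\w U\approx\w W$, then one of the following holds:

(a) $x_ix_{i+1}$ occurs exactly twice as a subword of $\w W$, for every $i<n$;

(b) $x_ix_{i+1}$ occurs exactly once as a subword of $\w W$, for every $i<n$.
\end{lemma}

\begin{proof}
By Fact~\ref{count}, $\con(\w W)=\con(\w U)$. A {\em transition} is an occurrence in $\w W$ of a subword $cd$ with distinct variables $c,d$. It {\em crosses} a set $X$ if exactly one of $c,d$ is in $X$. The number of transitions crossing $X$ is one less than the height of $\w W[X]$.

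Put $X_i=\{x_1,\dots,x_i\}$ for $1\le i<n$. The words $\w U[X_i]$ and $\w U[X_i\cup\{y\}]$ have type $ababa$, and $\w U[\{y\}]$ has type $bab$. The same is therefore true for $\w W$. In particular, $\w W$ begins and ends with $x_1$, and $y$ forms one island, which has two neighbours. Each of $X_i$ and $X_i\cup\{y\}$ is crossed four times, so exactly one of the two neighbours is in $X_i$. Taking $i=1$ and $i=n-1$, we see that the neighbours are $x_1$ and $x_n$. Consequently, the set $T_i$ of transitions that cross $X_i$ and do not involve $y$ has three elements.

Let $1<i<n$. Since $\w U[\{x_i\}]$ has height $7$, the word $\w W[\{x_i\}]$ has height greater than $5$. It begins and ends with $b$, so its height is at least $7$. Thus at least six transitions involve $x_i$. All of them lie in $T_{i-1}\cup T_i$, so every member of $T_{i-1}\cup T_i$ involves $x_i$. Clearly the members of $T_1$ involve $x_1$ and those of $T_{n-1}$ involve $x_n$. Hence for every $i<n$, the set $T_i$ consists of the occurrences of $x_ix_{i+1}$ and $x_{i+1}x_i$.

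Exactly two of the four transitions crossing $X_i$ lead out of $X_i$. If $\w W$ contains $x_ny^+x_1$, both are in $T_i$, and (a) holds. If $\w W$ contains $x_1y^+x_n$, one of them is $x_1y$, and (b) holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Let $\mathcal W$ consist of the words $\w W$ that satisfy $L_5\models\w U\approx\w W$ and (a). Then $\w U\in\mathcal W$ and $\w V\notin\mathcal W$.

Take $\w u\approx\w v$ and $\Theta$ as in Lemma~\ref{nfb}(ii). There is $i<n$ such that $x_i$ is not the last letter of $\Theta(t)$ for any $t\in\con(\w u\w v)$. Then every subword $x_ix_{i+1}$ of $\Theta(\w u)$ or $\Theta(\w v)$ lies inside the image of a single variable. If $\Theta(t)$ contains $x_ix_{i+1}$, then $t$ occurs at most twice in $\w u$, and hence equally often in $\w v$ by Fact~\ref{count}. So $x_ix_{i+1}$ occurs exactly twice in $\Theta(\w v)$. By Lemma~\ref{twoC}, $\Theta(\w v)\in\mathcal W$. Thus $S$ is NFB by Lemma~\ref{nfb}.
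\end{proof}

\section{A finite FB monoid between $L_4^1$ and $L_\infty^1$}\label{sec:D}

Distinct variables $x,z$ are {\em linked} in $\w u$ if $\w u(x,z)$ has height at least $5$. An {\em $x$-gap} is the possibly empty subword between two consecutive occurrences of $x$. If $z$ is not linked with $x$, then at most one $x$-gap contains $z$.

The first and the last occurrence of a variable are called {\em extreme}. The extreme occurrences form a subsequence, the {\em skeleton} of the word. The possibly empty subwords between consecutive extreme occurrences are its {\em segments}. When two words have the same skeleton, we identify their extreme occurrences. If $z$ is linked with $x$, then the first occurrence of $z$ is {\em $x$-opening} and the last one is {\em $x$-closing}.

A {\em test} is a triple $(x,s,s')$, where $s$ and $s'$ are extreme occurrences strictly between the first and the last $x$, such that $s$ precedes $s'$, $s$ is not $x$-opening, and $s'$ is not $x$-closing. Write $\w u\sim\w v$ if

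\smallskip
(S1) $\w u$ and $\w v$ have the same skeleton, and the same variables occur at least three times in them;

(S2) the same pairs of variables are linked in $\w u$ and in $\w v$;

(S3) for each test $(x,s,s')$, the variable $x$ occurs between $s$ and $s'$ in $\w u$ if and only if it does so in $\w v$.
\smallskip

By (S1) and (S2), the two words have the same tests. The equivalence $\sim$ is preserved by reversal. We shall show that it is the equational theory of a finite FB monoid.

\begin{fact}\label{gap}
Let $(x,s,s')$ be a test, where $s$ and $s'$ are occurrences of $z$ and $z'$. Then $x$ does not occur between $s$ and $s'$ if and only if some $x$-gap contains both $z$ and $z'$.
\end{fact}

\begin{proof}
Necessity is clear. Conversely, either $s$ is the last $z$ or $z$ is not linked with $x$. So no $x$-gap to the right of the gap of $s$ contains $z$. Dually, no $x$-gap to the left of the gap of $s'$ contains $z'$. If one gap contains both variables, then the gaps of $s$ and $s'$ must coincide.
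\end{proof}

\begin{lemma}\label{infty}
If $L_\infty^1\models\w u\approx\w v$, then $\w u\sim\w v$.
\end{lemma}

\begin{proof}
Each variable occurs equally often in $\w u$ and $\w v$, and $\w u[X,Y]$ always has the type of $\w v[X,Y]$. The type of $\w u(x,z)$ determines the relative order of the extreme occurrences of $x$ and $z$. This gives (S1) and (S2).

Let $x\in\con(\w u)$ and $x\notin Y$. The number $N(Y)$ of $x$-gaps containing a variable from $Y$ is one less than the number of islands of $a$ in $\w u[\{x\},Y]$. So it is the same for $\w u$ and $\w v$. The number of $x$-gaps containing both $z$ and $z'$ is $N(\{z\})+N(\{z'\})-N(\{z,z'\})$. Now (S3) follows from Fact~\ref{gap}.
\end{proof}

A {\em right move} is a transformation $\w p\,x\w w\,\w q\to\w p\,x\w wx\,\w q$ in which

\smallskip
(M1) $x$ occurs at least three times in $\w px\w w\w q$;

(M2) $\con(x\w w)\subseteq\con(\w q)$;

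(M3) every variable of $\w w$ is linked with $x$ in $\w px\w w\w q$.
\smallskip

Here $\w w$ may be empty, and it does not contain $x$. A {\em left move} is the mirror image of a right move. We also regard moves as identities. Write $\w u\equiv\w v$ if a sequence of moves and their inverses leads from $\w u$ to $\w v$.

\begin{lemma}\label{moves}
(i) Every move is an identity of $L_4^1$.

(ii) If $\w u\equiv\w v$, then $\w u\sim\w v$.

(iii) The relation $\equiv$ is a congruence on $\mathfrak A^*$ preserved by all substitutions $\mathfrak A\to\mathfrak A^*$.

(iv) Every move is a consequence of the moves whose sides have length at most $26$.
\end{lemma}

\begin{proof}
It is enough to consider a right move as above.

(i) Let $\Theta:\mathfrak A\to\{a,b\}^*$. If $\Theta(x)$ is empty or $\Theta(x\w w)$ is a power of one letter, then the move does not change the type of the image. If $\Theta(x)$ contains both letters, then both images have height at least $6$ by (M1). In the remaining case $\Theta(x)$ contains one letter and $\Theta(\w w)$ contains the other, so both images have height at least $5$ by (M3).

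(ii) The inserted occurrence is not extreme, and $x$ already occurs three times. This gives (S1). The type of a word $\w u(x,z)$ can change only when $z\in\con(\w w)$, and then $x,z$ are linked both before and after the move. This gives (S2). Tests for variables other than $x$ are unaffected. Let $(x,s,s')$ be a test such that the new $x$ lies between $s$ and $s'$. By (M2) and (M3), all extreme occurrences in $\w w$ are $x$-opening, so $s$ is not in $\w w$. Hence the $x$ in front of $\w w$ also lies between $s$ and $s'$. This gives (S3).

(iii) Conditions (M1)--(M3) survive multiplication on either side. Let $\Theta(x)=c_1\cdots c_r$ with $c_i\in\mathfrak A$. Starting from $\Theta(\w px\w w\w q)$, insert $c_1,\dots,c_r$ in turn immediately before $\Theta(\w q)$. When $c_i$ is inserted, its nearest occurrence on the left lies in $\Theta(x\w w)c_1\cdots c_{i-1}$. The variable $c_i$ occurs at least three times, and all variables of $\Theta(x\w w)$ occur in $\Theta(\w q)$. Every variable $d\ne c_i$ of $\Theta(x\w w)$ is linked with $c_i$: this follows from (M1) if $d$ occurs in $\Theta(x)$, and from (M3) otherwise. So each insertion is a right move.

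(iv) Let $\w w=z_1\cdots z_r$ with $r\ge2$. Insert $x$ after $z_1,\dots,z_r$ in turn, and then remove the copies after $z_{r-1},\dots,z_1$ in turn. All intermediate words have $\w px\w w\w q$ as a subsequence. So each step is a move with $|\w w|=1$ or the inverse of one.

Now let $|\w w|\le1$. Mark the letters of the displayed subword $x\w w$, three occurrences witnessing (M1), at most two witnessing (M2), and at most five witnessing (M3). Replace each maximal non-empty unmarked subword by its own new variable. We obtain a move whose shorter side has length at most $12+13$, and the given move is a substitution instance of it.
\end{proof}

\begin{lemma}\label{complete}
If $\w u\sim\w v$, then $\w u\equiv\w v$.
\end{lemma}

\begin{proof}
Write
\[
\w u=s_1\w b_1s_2\cdots\w b_{r-1}s_r,\qquad \w v=s_1\w b'_1s_2\cdots\w b'_{r-1}s_r,
\]
where $s_1,\dots,s_r$ are the extreme occurrences.

\begin{claim}
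If $x\in\con(\w b_i')\setminus\con(\w b_i)$, then a move inserts $x$ into $\w b_i$.
\end{claim}

\begin{proof}
The variable $x$ occurs at least three times, and in $\w u$ the segment $\w b_i$ lies in an $x$-gap $\w w\,\w b_i\,\w w'$. Suppose that $\w w$ has an extreme occurrence that is not $x$-opening and $\w w'$ has one that is not $x$-closing. These would form a test violating (S3). So, by symmetry, we may assume that all extreme occurrences in $\w w$ are $x$-opening. Then the insertion of $x$ after $\w w$ satisfies (M1) and (M2).

Suppose that (M3) fails, so that some $z\in\con(\w w)$ is not linked with $x$. Then $\w w$ is non-empty and ends with $s_i$, which is the first occurrence of a non-linear variable. No occurrence of $z$ in $\w w$ is extreme, and no other $x$-gap contains $z$. Hence the first $z$ precedes the first occurrence $s$ of $x$, and the last $z$ is some $s_j$ with $j>i$. Thus $(z,s,s_i)$ is a test. In $\w u$ the variable $z$ occurs between $s$ and $s_i$, so it does in $\w v$ as well. Since $x$ occurs in $\w b'_i$, the word $\w v$ has the subsequence $zxzxz$. This contradicts (S2).
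\end{proof}

Moves preserve $\sim$. Applying the claim repeatedly to both words, we may therefore assume that $\con(\w b_i)=\con(\w b'_i)$ for all $i$. It now suffices to show that any one segment $\w b=\w b_i$ of $\w u=\w p\w b\w q$ can be replaced by $\w b'=\w b'_i$, for then the segments can be replaced one after another.

Each variable of $\w b$ occurs in both $\w p$ and $\w q$. Call an ordered pair $(x,z)$ of distinct variables of $\w b$ {\em critical} if $\w p(x,z)$ and $\w q(x,z)$ both have type $xz$. This means that in $\w p$ no $x$ follows the first $z$, and in $\w q$ no $z$ precedes the last $x$. So it depends only on the skeleton and the contents of the segments, and the $i$th segment of $\w v$ has the same critical pairs.

Let $\con(\w c)=\con(\w b)$. Each of $\w p(x,z)$, $\w c(x,z)$, $\w q(x,z)$ has height at least $2$. Their product has height at most $4$ exactly when, up to interchanging $x$ and $z$, their types are $xz$, $zx$, $xz$. Hence:

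\smallskip
$(*)$ $x$ and $z$ are not linked in $\w p\w c\w q$ if and only if, up to interchanging them, $(x,z)$ is critical and $xz$ is not a subsequence of $\w c$.
\smallskip

Call $\w c$ {\em good} if $\con(\w c)=\con(\w b)$ and, for each critical pair $(x,z)$, the word $xz$ is a subsequence of both or neither of $\w c$ and $\w b$. By $(*)$ and (S2), $\w b'$ is good.

If good words $\w c,\w c'$ differ by doubling a letter, then $\w p\w c\w q\equiv\w p\w c'\w q$ by a move with $\w w$ empty. The same conclusion holds for good words $\w c=\w g\,xz\,\w h$ and $\w c'=\w g\,zx\,\w h$. Indeed, $x$ and $z$ are then linked in both $\w p\w c\w q$ and $\w p\w c'\w q$ by $(*)$. So a right move takes the first word, and a left move takes the second, to $\w p\w g\,xzx\,\w h\w q$.

It remains to connect $\w b$ with $\w b'$ through good words by doublings, their inverses, and swaps of adjacent letters. A word has the subsequence $xz$ exactly when its first $x$ precedes its last $z$. So an occurrence of $x$ that is neither first nor last in a good word can be carried to the preceding $x$ and merged with it, without leaving the set of good words. Also, a single occurrence can be doubled. We may thus assume that every variable of $\w b$ and $\w b'$ occurs exactly twice in each of them.

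Now $\w b$ and $\w b'$ are two linear orders on one set of first and second occurrences. One is turned into the other by swapping adjacent elements on whose order they disagree. Every order relation common to $\w b$ and $\w b'$ persists in the process, so all intermediate words are good.
\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
By Lemmas~\ref{moves}(ii) and~\ref{complete}, the relations $\sim$ and $\equiv$ coincide. Put $M=\{x,y,z\}^*/{\sim}$. This monoid is finite, since the data in (S1)--(S3) take finitely many values on words in three variables.

If $\w u\sim\w v$, then $M\models\w u\approx\w v$ by Lemma~\ref{moves}(iii). Conversely, let $M\models\w u\approx\w v$. Then $\w u(c,d,e)\sim\w v(c,d,e)$ for any three variables $c,d,e$. Each of (S1)--(S3) can be checked on at most three variables at a time, so $\w u\sim\w v$.

Thus $\sim$ is the equational theory of $M$. Up to renaming variables, there are finitely many moves of bounded length, so $M$ is FB by Lemma~\ref{moves}(iv). Finally, $L_4^1\in\var M$ by Lemma~\ref{moves}(i), and $M\in\var L_\infty^1$ by Lemma~\ref{infty}.
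\end{proof}

\section{FB varieties between $L_k$ and $L_k^1$ when $k\le4$}\label{sec:E}

Fix $k\in\{3,4\}$. Let $\Delta$ be the set of identities of $L_k$ whose sides have length at most $26$. It is finite up to renaming variables. We shall prove that $\Delta$ implies every identity of $L_k^1$.

Since $L_k\in\var L_4^1$, Lemmas~\ref{moves} and~\ref{complete} show that $\Delta$ implies $\w u\approx\w v$ whenever $\w u\sim\w v$. Other consequences of $\Delta$ will be obtained as in the proof of Lemma~\ref{moves}(iv). Suppose that an identity inserts one letter. We mark at most twelve occurrences on its shorter side, including one next to the place of insertion, and replace the maximal non-empty unmarked subwords by distinct new variables. If this {\em contracted} identity holds in $L_k$, then $\Delta$ implies the original one.

Call a word $\w u$ {\em low} if $\w u(x,z)$ has height at most $k$ for all $x,z$. A low word has no linked pairs. If $L_k^1\models\w u\approx\w v$ and $\w u$ is low, then each $\w v(x,z)$ has the type of $\w u(x,z)$, so $\w v$ is low too.

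\begin{lemma}\label{split}
Let $\w u$ be low and $L_k^1\models\w u\approx\w v$. Suppose that variables $z,z'$ occur in a common $x$-gap $\w g$ of $\w u$ but in no common $x$-gap of $\w v$. Then there is a word $\w u'$ of greater height than $\w u$ such that $\w u\approx\w u'$ holds in $L_k^1$ and follows from $\Delta$.
\end{lemma}

\begin{proof}
Each variable of $\w g$ occurs in exactly one $x$-gap of $\w u$ and in exactly one $x$-gap of $\w v$. Call it {\em left} if it occurs before the first $x$, and {\em right} if it occurs after the last $x$. These notions agree for $\w u$ and $\w v$. No variable is both left and right, and for $k=3$ no variable is either.

Let $y,y'\in\con(\w g)$. Unless one of them is left and the other right, $\w u[\{x\},\{y,y'\}]$ has height at most $k$ and exactly two islands of $a$. Then the same holds for $\w v$, so $y$ and $y'$ share an $x$-gap of $\w v$. It follows that $k=4$ and that one of $z,z'$ is left and the other right. Moreover, every variable of $\w g$ is left or right, since otherwise it would share an $x$-gap of $\w v$ with both $z$ and $z'$. So the left variables of $\w g$ lie in one $x$-gap of $\w v$, and the right ones lie in another. In particular, $x$ occurs at least three times in $\w v$, and hence in $\w u$ by Fact~\ref{count}.

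Let $y$ be a left and $y'$ a right variable of $\w g$. According to the order of these two gaps, $\w v(x,y,y')$ has type
\[
y\,x\,y\,x\,y'\,x\,y'\qquad\text{or}\qquad y\,x\,y'\,x\,y\,x\,y'.
\]
In both cases $\w v[\{y\},\{x,y'\}]$ and $\w v[\{x,y\},\{y'\}]$ have type $abab$, and so the same holds for $\w u$. Since
\[
\w u(x,y,y')=y^+x^+\,\w g(y,y')\,x^+(y')^+,
\]
the word $\w g(y,y')$ has type $yy'$ or $y'y$. Comparing $\w u(y,y')$ with $\w v(y,y')$, we find that this type is $yy'$ in the first case and $y'y$ in the second. The case does not depend on the choice of $y$ and $y'$. Thus $\w g=\w g_1\w g_2$, where one factor consists of left variables, the other consists of right variables, and both are non-empty.

Obtain $\w u'$ by inserting $x$ between $\w g_1$ and $\w g_2$. This increases the height. Let $\Theta:\mathfrak A\to\{a,b\}^*$. If $\Theta(x)$ is empty, the images of $\w u$ and $\w u'$ coincide. If $\Theta(x)$ contains both letters, they have height at least $6$. So assume that $\Theta(x)=a^+$. The insertion changes the type of the image only if both $\Theta(\w g_1)$ and $\Theta(\w g_2)$ contain $b$. In that case the images of a left variable $y$ and of a right variable $y'$ contain $b$, and the subsequence $yxyxy'$ makes both heights at least $5$. Hence $L_4^1\models\w u\approx\w u'$.

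Finally, let $c$ be the last letter of $\w g_1$ and $d$ the first letter of $\w g_2$. One of them is a left variable $y$, and the other is a right variable $y'$. Mark these two occurrences, the first $y$, the last $y'$, and three occurrences of $x$ including the extreme ones. Apply $\Theta:\mathfrak A\to\{a,b\}^+$ to the contracted identity. As before, we may assume that $\Theta(x)=a^+$. Since $\Theta(c)$ and $\Theta(d)$ are non-empty, the type changes only if both contain $b$. Then the marked subsequence $yxcxy'$ makes both heights at least $5$. So the contracted identity holds in $L_4$, and $\Delta$ implies $\w u\approx\w u'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{E}]
Let $L_k^1\models\w u\approx\w v$. We show by induction on the number of variables that $\Delta$ implies this identity.

{\bf Case 1}: $\w u$ is low.

In a low word with $r$ variables, each variable $x$ has at most $r-1$ non-empty $x$-gaps. So the height of the word is at most $r^2$. Hence Lemma~\ref{split} can be applied to the two sides only finitely many times, and it keeps them low. We may therefore assume that, for every $x$, two variables share an $x$-gap of $\w u$ if and only if they share an $x$-gap of $\w v$.

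By Fact~\ref{count}, the two words have the same variables and the same linear variables. For $k=4$ they also have the same variables that occur at least three times. For $k=3$ we arrange this by doubling one occurrence of each non-linear variable in both words. Such a doubling holds in $L_3^1$: it changes the type of an image only if the image of the variable contains both letters, and then both heights are at least $4$. It follows from $\Delta$ by marking two occurrences of the variable, and it does not affect the non-empty gaps.

The words $\w u(x,z)$ and $\w v(x,z)$ always have the same type, so (S1) and (S2) hold. Condition (S3) holds by Fact~\ref{gap}. Thus $\w u\sim\w v$, and $\Delta$ implies $\w u\approx\w v$.

{\bf Case 2}: $\w u(x,z)$ has height greater than $k$ for some $x\ne z$.

Then $\w v(x,z)$ also has height greater than $k$. In any word with this property, inserting $x$ or $z$ next to an occurrence of $x$ or $z$ is an identity of $L_k$. Indeed, let $\Theta:\mathfrak A\to\{a,b\}^+$. If $\Theta(xz)$ is a power of one letter, the type of the image does not change. Otherwise one of $\Theta(x),\Theta(z)$ contains $a$ and the other contains $b$, so both heights exceed $k$. Marking $k+1$ alternating occurrences of $x,z$ and the occurrence next to the insertion shows that this identity follows from $\Delta$.

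Let $\Phi$ send both $x$ and $z$ to $xz$ and fix the other variables. By the above, $\Delta$ implies $\w u\approx\Phi(\w u)$ and $\w v\approx\Phi(\w v)$. Renaming $z$ as $x$ in $\w u\approx\w v$ gives an identity of $L_k^1$ in fewer variables, which follows from $\Delta$ by induction. Substituting $xz$ for $x$ in it gives $\Phi(\w u)\approx\Phi(\w v)$. Hence $\Delta$ implies $\w u\approx\w v$.

Thus the variety defined by $\Delta$ is FB, contains $L_k$, and is contained in $\var L_k^1$.
\end{proof}

In contrast with Theorem~\ref{D}, this proof does not provide a finite generator.

\begin{question}
For $k\in\{3,4\}$, is there a finite FB semigroup $S$ with $L_k\in\var S\subseteq\var L_k^1$?
\end{question}

\end{document}
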